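\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\HQ}{\mathrm{HQ}}
\newcommand{\HT}{\mathrm{H10}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}

\title{From rational points to singular matrices and isotropic planes\\[0.2em]
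\Large The complexity of the existential singularity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Does a given linear space of $n\times n$ matrices contain a nonzero singular matrix? Bei, Chen, Guan, Qiao, and Sun met this problem when studying isotropic spaces, the linear algebraic analogues of independent sets. They gave a quasipolynomial-time algorithm over $\R$ and a conditional reduction from quadratic residuosity over $\Q$, and asked for the complexity of this problem and of finding a $2$-dimensional isotropic space.

We answer these questions. Over $\Q$, both problems are polynomial-time equivalent to Hilbert's tenth problem over $\Q$. The equivalence holds already for spaces of dimension $n$, the largest dimension for which the answer is not automatic. Indeed, the rational points of any system of quadrics are, up to scalars, the left zero divisors of a unital nonassociative algebra of polynomial dimension. So recognizing division algebras over $\Q$ is exactly as hard as deciding Diophantine equations over $\Q$.

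Over every finite field the problem is NP-complete, even for spaces of dimension at least $n-n^{\varepsilon}$, and it needs time $2^{\Omega(n)}$ under the exponential time hypothesis. Over $\R$, the same hypothesis implies that the quasipolynomial-time algorithm is optimal. We give applications to Camina groups and to elliptic systems of differential equations.
\end{abstract}

\section{Introduction}

\subsection{Singular matrices in matrix spaces: some known results}

\paragraph{Isotropic planes.} A graph has an independent set of size two unless it is complete. The linear algebraic version of this question is much harder. Let $\cA$ be a linear space of $n\times n$ alternating matrices over a field $\F$. An \emph{isotropic plane} of $\cA$ is a $2$-dimensional $U\leq\F^n$ with $u^tAu'=0$ for all $u,u'\in U$ and $A\in\cA$. Bei, Chen, Guan, Qiao, and Sun \cite{BCGQS}, who developed the analogy between independent sets and isotropic spaces, showed that the following problem reduces to deciding whether an isotropic plane exists.

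\begin{definition}
A matrix space $\cB\leq\M(n,\F)$ is \emph{nonsingular} if all its nonzero members are invertible. The \emph{$\exists$-singularity problem} asks, given a basis of $\cB$, whether $\cB$ contains a nonzero singular matrix.
\end{definition}

A nonsingular space has dimension at most $n$, because its members are determined by their first columns. The nonsingular spaces of dimension $n$ are the spaces of left multiplications of $n$-dimensional \emph{division algebras}. Throughout, algebras need not be associative.

\paragraph{Earlier work.} For \emph{affine} matrix spaces, Buss, Frandsen, and Shallit \cite{BFS99} proved that finding a singular matrix is NP-hard over finite fields, $\Q$, and $\R$. Their reductions use constant entries, which a linear space does not have. Hardness is also known for general systems of bilinear equations \cite{HL13,Maj26}. There one may use as many equations as one likes, which amounts to allowing rectangular matrices.

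For linear spaces of square matrices, two results appear in \cite[Section 7.1]{BCGQS}. Over $\Q$, quadratic residuosity modulo squarefree composites reduces to the problem, by a randomized reduction that assumes the generalized Riemann hypothesis and rests on work of R\'onyai \cite{Ron87}. Over $\R$, a nonsingular space has dimension $O(\log n)$ by Adams' theorem \cite{Ada62,ALP65}, and this yields a quasipolynomial-time algorithm. The third open problem of \cite[Section 1.7]{BCGQS} asks for the complexity of the isotropic plane problem over various fields, and singles out the $\exists$-singularity problem over $\Q$.

\paragraph{The obstacle.} Over an algebraically closed field, no matrix space of dimension at least $2$ is nonsingular. So a hardness proof must produce negative instances that become positive over the algebraic closure. In other words, it must use the arithmetic of $\F$. For division algebras it must control all rational points of a determinantal hypersurface of degree $n$ in $\mathbb{P}^{n-1}$.

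\subsection{Singular matrices and rational points: a universality theorem}

Let $\Sing(\cB)$ be the set of lines in $\cB$ spanned by nonzero singular matrices. Our first result says that this set can be the set of rational points of any system of quadrics.

\begin{theorem}\label{thm:univ}
Let $Z\subseteq\mathbb{P}^{a-1}(\F)$ be the set of common zeros of some quadratic forms in $a$ variables. Suppose that $\F$ has an extension $\F(\theta)$ of finite degree $d\geq 4a^2$, and let $n=2d$.
\begin{enumerate}
\item There is $\cB\leq\M(n,\F)$ with a bijection $Z\to\Sing(\cB)$ given by quadratic forms.
\item If $\F$ is an ordered field, then $\cB$ can be taken to be the space of left multiplications of a unital $n$-dimensional algebra. In particular, this algebra is a division algebra if and only if $Z=\emptyset$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:univ}. Every projective variety is cut out by quadrics after a Veronese embedding. By the Artin--Schreier theorem, a suitable $\theta$ exists whenever $\F$ is neither algebraically closed nor real closed.

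\subsection{Division algebras and Hilbert's tenth problem}

Hilbert's tenth problem over $\Q$, denoted $\HT(\Q)$, asks whether a given multivariate integer polynomial has a rational zero.

\begin{theorem}\label{thm:Q}
The following problems over $\Q$ are equivalent under deterministic polynomial-time many-one reductions.
\begin{enumerate}
\item $\HT(\Q)$.
\item Deciding whether a unital algebra, given by structure constants, has zero divisors.
\item The $\exists$-singularity problem.
\item Deciding whether a space $\cA$ of $N\times N$ alternating matrices has an isotropic plane.
\end{enumerate}
The equivalence persists if in (4) we require $\dim(\cA)\leq 3N/2$.
\end{theorem}

The proof is in Section~\ref{sec:Q}. Theorem~\ref{thm:Q} is unconditional. All four problems are NP-hard, and undecidability of $\HT(\Q)$ is equivalent to undecidability of any of the other three.

\subsection{Tight bounds over finite fields and over $\R$}

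We abbreviate the exponential time hypothesis \cite{IP01} to ETH.

\begin{theorem}\label{thm:Fq}
Fix a prime power $q$, and consider the $\exists$-singularity problem for $\cB\leq\M(n,\F_q)$.
\begin{enumerate}
\item For every fixed $\varepsilon>0$, it is NP-complete even when $n-n^\varepsilon\leq\dim(\cB)\leq n$.
\item Under ETH, it cannot be solved in time $2^{o(n)}$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:Fq}. Since only the case $\dim(\cB)\leq n$ needs work, exhaustive search takes time $q^n\cdot\poly(n)$. By part (2), this is optimal up to the constant in the exponent.

\begin{theorem}\label{thm:R}
Under ETH, the $\exists$-singularity problem over $\R$, for rational input matrices of total bit length $L$, cannot be solved in time $L^{o(\log L)}$.
\end{theorem}

The proof is in Section~\ref{sec:R}. The bound matches the running time $L^{O(\log L)}$ of \cite[Section 7.1]{BCGQS}. Under ETH, the real problem is therefore neither in P nor NP-hard.

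\subsection{Applications of our results}

A finite nonabelian group $G$ is a \emph{Camina group} if the conjugacy class of each $g\notin[G,G]$ is the whole coset $g[G,G]$. A first-order differential operator $\sum_iB_i\,\partial/\partial x_i$, with constant square matrices $B_i$, is \emph{elliptic} if $\sum_i\xi_iB_i$ is invertible for all real $\xi\neq0$.

\begin{corollary}\label{cor:app}
\begin{enumerate}
\item For every prime $p$, it is coNP-hard to decide whether a $p$-group of class $2$, given by generating matrices over $\F_p$, is a Camina group.
\item Under ETH, the time complexity of deciding ellipticity of a first-order operator with rational coefficients is $L^{\Theta(\log L)}$.
\item Deciding whether an affine matrix space contains a singular matrix reduces in polynomial time to the $\exists$-singularity problem over each $\F_q$ and over $\Q$. Under ETH, there is no such reduction over $\R$.
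\end{enumerate}
\end{corollary}

The proof is in Section~\ref{sec:app}. Part (3) settles the relation between the affine and linear problems, which was also left open in \cite[Section 7.1]{BCGQS}.

\subsection{Outlook}

\paragraph{Summary of our contributions.} The $\exists$-singularity problem behaves differently over each of the classical fields.
\begin{center}
\begin{tabular}{l|l}
Field & Complexity\\ \hline
algebraically closed & trivial\\
$\R$ & $L^{\Theta(\log L)}$ under ETH\\
$\F_q$ & NP-complete, and $2^{\Theta(n)}$ under ETH\\
$\Q$ & equivalent to $\HT(\Q)$, even in dimension $n$
\end{tabular}
\end{center}
The proofs use three ideas.
\begin{enumerate}
\item A whole system of quadrics can be compressed into one $2\times2$ determinant over an extension field.
\item The resulting space can be enlarged without changing the answer. Over $\Q$ we use positivity. Over $\F_q$ we use the norm form of a quaternion algebra over a rational function field.
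\item The constant entries in the reductions of \cite{BFS99} can be replaced by an invertible matrix that depends linearly on all the variables. We use field multiplication over $\F_q$, and Clifford multiplication over $\R$.
\end{enumerate}

\paragraph{Open ends.} Our methods leave the following cases unresolved.
\begin{enumerate}
\item Is recognizing finite division algebras (semifields) coNP-complete? Theorem~\ref{thm:Fq} reaches dimension $n-n^\varepsilon$, but not $n$.
\item Does Theorem~\ref{thm:Q} hold for commutative algebras?
\item Does Theorem~\ref{thm:univ} (2) hold over totally imaginary number fields, or over $p$-adic fields?
\end{enumerate}

\paragraph{The structure of the paper.} Section~\ref{sec:prel} fixes notation and states the results that we quote. Section~\ref{sec:basic} collects standard reductions. The remaining sections prove the results above in order.

\section{Preliminaries}\label{sec:prel}

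\paragraph{Notation.} We write $[n]=\{1,\dots,n\}$, and $\Lambda(n,\F)$ for the space of $n\times n$ alternating matrices. Vectors are columns, and $x*y$ is the coordinatewise product. If $[\K:\F]=d$, then a matrix in $\M(s,\K)$ is an $\F$-linear map of $\K^s\cong\F^{sd}$, and we regard it as a member of $\M(sd,\F)$. It is singular over $\F$ exactly when its determinant over $\K$ vanishes.

The problem $\HQ(\F)$ asks whether given quadratic forms over $\F$ have a common nonzero zero.

\paragraph{Results that we quote.}

\begin{fact}[\cite{Val79}]\label{fact:valiant}
From an arithmetic formula of size $s$ for $P\in\F[y_1,\dots,y_k]$, one can compute in polynomial time matrices $C_0,\dots,C_k$ of size $O(s)$ with $P=\det(C_0+\sum_iy_iC_i)$.
\end{fact}

\begin{fact}[\cite{Sho90}]\label{fact:shoup}
In fixed characteristic, an irreducible polynomial of degree $d$ over a given finite field $\K$ can be computed deterministically in time $\poly(d,\log|\K|)$.
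\end{fact}

\begin{fact}\label{fact:curves}
For every $q$ and $i\geq1$, there is a function field over $\F_{q^2}$ of genus at most $q^i$ with at least $q^i$ rational places \cite{GS96}. A function field of genus $g$ over a finite field has a place of every degree $r\geq4g+3$ \cite[Corollary 5.2.10]{Sti09}.
\end{fact}

\subsection{Computational models}

We count bit operations. Over $\Q$ and $\R$, the inputs are rational. An instance of $\HT(\Q)$ may be given by a list of monomials or by an arithmetic circuit. ETH states that 3SAT on $v$ variables needs time $2^{\delta v}$ for some $\delta>0$. By the sparsification lemma \cite{IPZ01}, it also excludes time $2^{o(v+c)}$, where $c$ is the number of clauses.

\section{Basic facts and properties}\label{sec:basic}

The reductions in this section are standard. We give them in the forms needed later.

\begin{lemma}\label{lem:sat}
Let $\F$ be any field. From a 3SAT formula with $v$ variables and $c\geq1$ clauses, one can compute $k=v+3c$ equations
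\[
a_j(x)\,b_j(x)=x_0\,c_j(x),\qquad j\in[k],
\]
where $a_j,b_j,c_j$ are linear forms in $v+c+1\leq k$ variables $x=(x_0,x_1,\dots)$. Every nonzero solution has $x_0\neq0$, and a nonzero solution exists if and only if the formula is satisfiable.
\end{lemma}
\begin{proof}
Take $x_0$, the variables $x_1,\dots,x_v$, and one variable $z_C$ for each clause $C$. For every variable $y$ other than $x_0$, impose $y^2=x_0y$. Associate $x_0-x_i$ with the literal $x_i$, and $x_i$ with its negation. If the literals of $C$ give $\ell_1,\ell_2,\ell_3$, impose $\ell_1\ell_2=x_0z_C$ and $z_C\ell_3=0$. If $x_0=0$, then all variables vanish. If $x_0=1$, then the variables are Boolean, and the equations for $C$ can be met exactly when $\ell_1\ell_2\ell_3=0$.
\end{proof}

Given quadratic forms $\sum_{i\leq j}c^{(l)}_{ij}x_ix_j$ in $a$ variables, their \emph{linearization} is the space $\cY$ of symmetric $Y\in\M(a,\F)$ with $\sum_{i\leq j}c^{(l)}_{ij}Y_{ij}=0$ for all $l$. Over any field, a symmetric matrix of rank one is a scalar multiple of some $xx^t$. This gives the following.

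\begin{observation}\label{obs:lin}
The map $x\mapsto xx^t$ induces a bijection from the projective zero set $Z$ of the forms to the set of lines in $\cY$ spanned by rank-one matrices.
\end{observation}

\begin{proposition}\label{prop:plane}
Over any field $\F$, the isotropic plane problem is polynomial-time equivalent to $\HQ(\F)$, and hence NP-hard. The $\exists$-singularity problem reduces to $\HQ(\F)$.
\end{proposition}
\begin{proof}
Pair alternating matrices by $\langle A,X\rangle=\sum_{i<j}A_{ij}X_{ij}$. This pairing is nondegenerate, and $u^tAv=\langle A,uv^t-vu^t\rangle$. So $\cA$ has an isotropic plane if and only if $\cA^\perp$ contains a matrix of rank $2$. The Pl\"ucker quadrics, restricted to $\cA^\perp$, express this as an instance of $\HQ(\F)$. Conversely, given a linearization $\cY$, take
\[
\cA^\perp=\left\{\begin{bmatrix}0&Y\\-Y&0\end{bmatrix}:Y\in\cY\right\}
\]
and apply Observation~\ref{obs:lin}. NP-hardness follows from Lemma~\ref{lem:sat}.

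Finally, a space with basis $B_1,\dots,B_m$ contains a nonzero singular matrix exactly when some $m\times n$ matrix $X$ of rank one satisfies $\sum_{i,j}X_{ij}B_ie_j=0$. Take the $2\times2$ minors of $X$ and the squares of these linear forms.
\end{proof}

The equivalence of $\HT(\Q)$ with its homogeneous version goes back to R.~M.~Robinson; see \cite[Section 7.4]{Mat93}. We need it for quadrics and in polynomial time.

\begin{lemma}\label{lem:robinson}
$\HT(\Q)$ and $\HQ(\Q)$ are polynomial-time equivalent.
\end{lemma}
\begin{proof}
Forms $q_l$ have a common nonzero rational zero if and only if $\sum_lq_l(x)^2+(x^tx'-1)^2$ has a rational zero $(x,x')$.

Conversely, using one variable for each gate of a circuit, turn a polynomial equation into equations $g_l(x)=0$ of degree at most $2$. Consider the homogeneous system
\[
y^2g_l(x/y)=0,\qquad w^2-2u^2=y^2,\qquad yw=\sum_ix_i^2+z_1^2+z_2^2+z_3^2+z_4^2 .
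\]
If $y=0$, then the second equation gives $w=u=0$, and the third gives $x=0$ and $z=0$. So a nonzero solution yields a common zero $x/y$ of the $g_l$. Given a common zero $x$, put $y=1$, choose a solution of Pell's equation $w^2-2u^2=1$ with $w\geq\sum_ix_i^2$, and apply the four-square theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:univ}}\label{sec:univ}

Let $\K=\F(\theta)$, and let $\lambda:\K\to\F$ give the coefficient of $\theta^{d-1}$ in the basis $1,\theta,\dots,\theta^{d-1}$. Index the rows and columns of a symmetric $Y\in\M(a,\F)$ by $0,\dots,a-1$, and write $Y(S,T)=\sum_{i,j}Y_{ij}S^iT^j$. With $\tau=\theta^{2a}$, define the $\F$-linear map
\[
\Phi(Y)=\begin{bmatrix}Y(\theta,\theta)&Y(\theta,\tau)\\ Y(\theta,\tau)&Y(\tau,\tau)\end{bmatrix}\in\M(2,\K).
\]

\begin{lemma}\label{lem:compress}
Let $Y\neq0$ be symmetric. Then $Y(\theta,\tau)\neq0$ and $\lambda(\det\Phi(Y))=0$. Moreover, $\det\Phi(Y)=0$ if and only if $Y$ has rank one.
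\end{lemma}
\begin{proof}
The substitution $(S,T)=(\theta,\tau)$ sends the monomials $S^iT^j$ with $0\leq i,j\leq2a-2$ to powers of $\theta$ with distinct exponents. These exponents are at most $(2a-2)(2a+1)<d-1$. So the substitution is injective on the span of these monomials, and its image lies in $\ker(\lambda)$. This span contains $Y(S,T)$ and
\[
\Delta(S,T)=Y(S,S)Y(T,T)-Y(S,T)^2 .
\]
Since $\det\Phi(Y)=\Delta(\theta,\tau)$, it remains to show that $\Delta=0$ exactly when $Y$ has rank one.

If $Y=c\,xx^t$, then $Y(S,T)=c\,g(S)g(T)$ with $g(S)=\sum_ix_iS^i$, so $\Delta=0$. Conversely, if $\Delta=0$, then the nonzero polynomial $Y(S,T)^2$ is a polynomial in $S$ times a polynomial in $T$. By unique factorization, so is $Y(S,T)$. Hence $Y$ has rank one.
\end{proof}

\paragraph{(1) Arbitrary fields.} Let $\cY$ be the linearization of the given forms, and let $\cN=\Phi(\cY)\leq\M(2d,\F)$. By Lemma~\ref{lem:compress}, $\Phi$ is injective. By the same lemma and Observation~\ref{obs:lin}, $x\mapsto\Phi(xx^t)$ induces a bijection $Z\to\Sing(\cN)$.

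\paragraph{(2) Ordered fields.} We enlarge $\cN$ to dimension $n=2d$ without adding singular matrices. Consider the quadratic form
\[
\varphi(X)=\lambda(\det X)=\lambda(X_{11}X_{22})-\lambda(X_{12}X_{21})
\]
on the $2n$-dimensional $\F$-space $\M(2,\K)$. It vanishes on every singular matrix, and by Lemma~\ref{lem:compress} it vanishes on all of $\cN$.

The pairing $(z,z')\mapsto\lambda(zz')$ on $\K$ is nondegenerate, because $\K$ is a field and $\lambda\neq0$. Using dual bases, we get coordinates $\xi\in\F^n$ for $(X_{11},X_{12})$ and $\zeta\in\F^n$ for $(X_{22},-X_{21})$ with $\varphi=\xi^t\zeta$. In the coordinates $p=(\xi+\zeta)/2$ and $p'=(\xi-\zeta)/2$, we have
\[
\varphi(p,p')=p^tp-p'^tp'.
\]
If $(0,p')\in\cN$, then $p'^tp'=0$, so $p'=0$ because $\F$ is ordered. Thus $(p,p')\mapsto p$ maps $\cN$ isomorphically onto a subspace $P\leq\F^n$. Let
\[
\cW=\{(w,0):w^tp=0\text{ for all }p\in P\},\qquad \cB=\cN+\cW .
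\]
For $X\in\cN$ and $W=(w,0)\in\cW$, we have $\varphi(X+W)=w^tw$, which is positive when $W\neq0$. It follows that $\cN\cap\cW=0$, so $\dim(\cB)=n$. It also follows that every singular member of $\cB$ lies in $\cN$. Hence $\Sing(\cB)=\Sing(\cN)$.

To obtain a unital algebra, we use the normalization known as Kaplansky's trick. Let $e=(1,0)^t\in\K^2$. If $X\in\cB$ and $Xe=0$, then $X$ is singular, so $X=\Phi(Y)$ for some $Y$. Its entry $Y(\theta,\tau)$ vanishes, so $X=0$. Thus $X\mapsto Xe$ is a bijection from $\cB$ to $\K^2$.

Since $\dim(\cN)\leq a^2<n$, there is a nonzero $W_0\in\cW$, and it is invertible. For $u\in\K^2$, let $B_u$ be the unique member of $W_0^{-1}\cB$ with $B_ue=u$, and define
\[
u\circ v=B_uv .
\]
This product is $\F$-bilinear. We have $u\circ e=u$, and $e\circ v=v$ because $B_e=I$. The space of left multiplications is $W_0^{-1}\cB$, and $x\mapsto W_0^{-1}\Phi(xx^t)$ induces the required bijection. \qed

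\section{Proof of Theorem~\ref{thm:Q}}\label{sec:Q}

By Proposition~\ref{prop:plane} and Lemma~\ref{lem:robinson}, problems (3) and (4) reduce to (1). Problem (2) reduces to (3) by passing to left multiplications; in a unital algebra, a nonzero element has a nonzero left multiplication. Two reductions remain.

\paragraph{From (1) to (2).} By Lemma~\ref{lem:robinson}, we may start from quadratic forms in $a$ variables. Choose a prime $\ell$ with $8a^2<\ell<16a^2$, put $d=(\ell-1)/2\geq4a^2$, and let $\theta$ be a root of the irreducible polynomial $T^d-2$. Apply Theorem~\ref{thm:univ} (2). The matrices of $\Phi$ and $\varphi$ have polynomial bit length. The rest of the construction is a bounded number of rounds of kernel computations, inversions, and products of matrices of polynomial size. So the structure constants can be computed in polynomial time. The algebra has dimension $n=\ell-1$.

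\paragraph{From (1) to (4).} Let $(\Q^n,\circ)$ be the algebra just constructed. Identify $\Q^n$, as a vector space, with the $\ell$th cyclotomic field, and let $\sigma$ generate its Galois group. The alternating map $\omega(x,x')=x\sigma(x')-x'\sigma(x)$ vanishes exactly when $x$ and $x'$ are linearly dependent over $\Q$, because the fixed field of $\sigma$ is $\Q$. On $\Q^n\oplus\Q^n$, consider the alternating map
\[
\big((x,y),(x',y')\big)\mapsto\big(\omega(x,x'),\ \omega(y,y'),\ x\circ y'-x'\circ y\big)\in\Q^{3n}.
\]
Its coordinates span $\cA\leq\Lambda(N,\Q)$ with $N=2n$ and $\dim(\cA)\leq3N/2$.

The first two components vanish on a plane if and only if both of its projections to $\Q^n$ have dimension at most one. This means that the plane is spanned by some $(x,0)$ and $(0,y)$. Such a plane is isotropic if and only if $x\circ y=0$. So $\cA$ has an isotropic plane exactly when the algebra has zero divisors. \qed

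\section{Proof of Theorem~\ref{thm:Fq}}\label{sec:Fq}

\subsection{Spaces of dimension close to $n$}

Positivity is not available over a finite field. Instead, we enlarge the matrices and the space together, keeping the difference between size and dimension fixed. The construction is modelled on the semifields of Petit \cite{Pet66} and Sheekey \cite{She20}. Sheekey ties the first and last coefficients of a skew polynomial together so as to violate a norm identity. We let these two coefficients range over a given instance.

\begin{lemma}\label{lem:pad}
Let $\K=\F_{q^d}$, let $\cC\leq\M(2,\K)$ be an $\F_q$-subspace of dimension $r$, and let $e$ be an odd prime. In time $\poly(d,e)$ one can construct $\cB\leq\M(2de,\F_q)$ of dimension $2d(e-1)+r$, which is nonsingular if and only if $\cC$ is. Moreover, $\cB$ contains an invertible matrix.
\end{lemma}
\begin{proof}
Let $\LL$, $\K'$, and $\LL'$ be the extensions of $\K$ of degrees $2$, $e$, and $2e$. Write $z\mapsto\bar z$ for the involution of $\LL'$ over $\K'$, and put $N(z)=z\bar z$. As $e$ is odd, this involution restricts to the involution of $\LL$ over $\K$.

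Identify $\K^2$ with $\LL$. Each member of $\M(2,\K)$ is then uniquely of the form $z\mapsto az+b\bar z$ with $a,b\in\LL$. By Hilbert's Theorem 90, it is singular if and only if $N(a)=N(b)$. The same statements hold for $\K'$-linear maps of $\LL'$.

Choose $\gamma\in\LL'$ with $\eta:=N(\gamma)\notin\K$. To find it, note that $N$ is onto $\K'$, so $N$ modulo $\K$ is a nonzero $\F_q$-quadratic map. It is therefore nonzero at a basis vector or at a sum of two basis vectors. Since $e$ is an odd prime, $\eta$ has degree $e$ over both $\K$ and $\LL$. Let $f\in\K[T]$ be its monic minimal polynomial, and let $c=N_{\LL'/\LL}(\gamma)$. Transitivity of norms gives
\begin{equation}\label{eq:norm}
N(c)=N_{\K'/\K}(\eta)=-f(0).
\end{equation}

Put $h=(e-1)/2$. For $\alpha=\sum_{i=0}^h\alpha_iT^i$ and $\beta=\sum_{i=0}^h\beta_iT^i$ in $\LL[T]$, define
\begin{align*}
B_{\alpha,\beta}&:\LL'\to\LL', & z&\mapsto\alpha(\eta)z+\gamma\beta(\eta)\bar z,\\
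C_{\alpha,\beta}&:\LL\to\LL, & z&\mapsto\alpha_0z+c\beta_h\bar z,
\end{align*}
and let $\cB=\{B_{\alpha,\beta}:C_{\alpha,\beta}\in\cC\}$. The map $(\alpha,\beta)\mapsto B_{\alpha,\beta}$ is injective because $h<e$. The $2h$ coefficients other than $\alpha_0$ and $\beta_h$ are free. Hence $\dim(\cB)=4dh+r=2d(e-1)+r$. The construction takes polynomial time by Fact~\ref{fact:shoup}.

We first show, for every $(\alpha,\beta)\neq(0,0)$, that
\begin{equation}\label{eq:descend}
B_{\alpha,\beta}\text{ is singular}\quad\Longrightarrow\quad N(\alpha_0)=N(c\beta_h)\neq0 .
\end{equation}
Conjugate polynomials coefficientwise, and let $P=\alpha\bar\alpha-T\beta\bar\beta\in\K[T]$. Then $P\neq0$, since a nonzero $\alpha\bar\alpha$ has even degree and a nonzero $T\beta\bar\beta$ has odd degree. Also $\deg(P)\leq e$. If $B_{\alpha,\beta}$ is singular, then $P(\eta)=0$, so $P=gf$ for a nonzero $g\in\K$. The coefficient of $T^e$ gives $g=-N(\beta_h)$, and the constant term gives $N(\alpha_0)=gf(0)$. Together with \eqref{eq:norm}, this proves \eqref{eq:descend}.

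By \eqref{eq:descend}, a nonzero singular member of $\cB$ gives one of $\cC$. It also shows that every nonzero pair with $\alpha_0=\beta_h=0$ gives an invertible member of $\cB$.

For the converse, note that $\alpha(\eta)=\gamma\beta(\eta)$ is a homogeneous system of $e$ linear equations over $\LL$ in $e+1$ unknowns. Let $(\alpha^*,\beta^*)$ be a nonzero solution. Then $B_{\alpha^*,\beta^*}$ is singular, so $N(\alpha^*_0)=N(c\beta^*_h)\neq0$. Now suppose that $z\mapsto az+b\bar z$ is a nonzero singular member of $\cC$, so that $N(a)=N(b)\neq0$. Put
\[
\alpha=\frac{a}{\alpha_0^*}\,\alpha^*,\qquad \beta=\frac{b}{c\beta_h^*}\,\beta^* .
\]
Then $C_{\alpha,\beta}$ is the given member of $\cC$. The two scalar factors have the same norm, so $N(\alpha(\eta))=N(\gamma\beta(\eta))$. Hence $B_{\alpha,\beta}$ is a nonzero singular member of $\cB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Fq} (1)]
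A nonzero singular member is a certificate, so the problem is in NP. For hardness, take the quadratic forms of Lemma~\ref{lem:sat}, say in $a$ variables. Choose a prime $d\geq4a^2$ and an odd prime $e\geq(2d)^{1/\varepsilon}$, each as small as possible. Construct $\F_{q^{2de}}$, find its subfields by linear algebra, and take any $\theta\in\F_{q^d}\setminus\F_q$.

Section~\ref{sec:univ} gives $\cN\leq\M(2,\F_{q^d})$, of dimension $r<2d$, which is nonsingular exactly when the formula is unsatisfiable. Apply Lemma~\ref{lem:pad} to $\cN$. The resulting matrices have size $n=2de=\poly(a)$, and $0\leq n-\dim(\cB)=2d-r\leq n^\varepsilon$.
\end{proof}

\subsection{A reduction of linear size}

For part (2), the matrices must have size linear in the size of the formula. We use the reverse multiplication-friendly embeddings of Cascudo, Cramer, Xing, and Yuan \cite{CCXY18}. We recall their construction in order to bound its running time.

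\begin{lemma}[\cite{CCXY18}]\label{lem:rmfe}
Fix $q$. Given $k\geq2$, one can construct in time $2^{O(\log^2k)}$ a field $\K$ with $[\K:\F_q]=O(k)$, and $\F_q$-linear maps $\phi:\F_q^k\to\K$ and $\psi:\K\to\F_q^k$, such that $\psi(\phi(x)\phi(y))=x*y$ for all $x,y$.
\end{lemma}

Taking $y$ to be the all-ones vector shows that $\phi$ is injective and $\psi$ is surjective.

\begin{proof}
We first prove existence. By Fact~\ref{fact:curves}, there is a function field over $\F_{q^2}$ of genus $g=O(k)$, with rational places $P_1,\dots,P_k$ and a place $R$ of degree $2k+4g+3$. Let $\K$ be the residue field of $R$. Choose a divisor $G$ of degree $k+2g-1$ whose support avoids these places.

By Riemann--Roch, evaluation at the $P_i$ maps $L(G)$ onto $\F_{q^2}^k$. Let $x\mapsto f_x$ be a linear section, and put $\phi(x)=f_x(R)$. Evaluation at $R$ is injective on $L(2G)$, since $\deg(R)>2\deg(G)$. So $f(R)\mapsto(f(P_i))_i$ is well defined for $f\in L(2G)$. Extend it linearly to $\K$, and compose with a linear projection of $\F_{q^2}^k$ onto $\F_q^k$ to obtain $\psi$. As $f_xf_y\in L(2G)$, the identity holds.

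For the algorithm, let $k_0=\lceil\log_qk\rceil$ and $k_1=\lceil k/k_0\rceil$. Exhaustive search finds such $(\K_0,\phi_0,\psi_0)$ for length $k_0$ in time $q^{O(k_0^2)}$. Since $|\K_0|\geq k$, we can fix $k_1$ distinct points of $\K_0$. Construct $\K=\K_0(\rho)$ of degree $2k_1$ over $\K_0$.

To compute $\phi(x)$, split $x$ into $k_1$ blocks of length $k_0$, padding with zeros, and apply $\phi_0$ to each block. Interpolate these values at the fixed points by a polynomial of degree less than $k_1$, and evaluate it at $\rho$. To compute $\psi(z)$, write $z$ as a polynomial in $\rho$ of degree less than $2k_1$, evaluate this polynomial at the fixed points, apply $\psi_0$, and drop the padding. A product of two interpolating polynomials has degree less than $2k_1$, so the identity holds again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Fq} (2)]
Write the $k$ equations of Lemma~\ref{lem:sat} as $a(x)*b(x)=x_0c(x)$. Take $\K,\phi,\psi$ from Lemma~\ref{lem:rmfe}, let $D=[\K:\F_q]$, and consider the $\F_q$-space
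\[
E=\{(x,w):w\in\K,\ \psi(w)=c(x)\}.
\]
As $\psi$ is onto and $x$ has at most $k$ coordinates, $\dim(E)\leq D$. Fix an injective linear map $z:E\to\K$. Let $Q=q^2$, and define
\[
u=\phi(a(x)),\qquad u'=\phi(b(x)),\qquad w'=w-z^Q .
\]
All three are $\F_q$-linear maps from $E$ to $\K$. Consider the following form of degree $Q$:
\[
G(y_1,\dots,y_5)=y_1^Q+y_2^{Q-2}(y_2y_5-y_3y_4).
\]
Since $Q\geq4$, and $x_0^{Q-1}=1$ for nonzero $x_0\in\F_q$, we have
\[
G(z,x_0,u,u',w')=\begin{cases}z^Q&\text{if }x_0=0,\\ w-x_0^{-1}uu'&\text{if }x_0\neq0.\end{cases}
\]
So this value vanishes at a nonzero point of $E$ exactly when $x_0\neq0$ and $x_0w=uu'$. In that case, applying $\psi$ gives $x_0c(x)=a(x)*b(x)$, and the formula is satisfiable. Conversely, a solution $x$ with $x_0=1$ gives such a point, namely $(x,uu')$.

By Fact~\ref{fact:valiant}, $G=\det(C_0+\sum_iy_iC_i)$ for matrices over $\F_q$ whose size $s$ depends only on $q$. We let $z$ play the role of the constant $1$. Define the block-diagonal matrix
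\[
M(x,w)=(z)\oplus\big(zC_0+zC_1+x_0C_2+uC_3+u'C_4+w'C_5\big)\in\M(s+1,\K).
\]
The map $M$ is $\F_q$-linear, and it is injective because of its first block. At a nonzero point of $E$ we have $z\neq0$, and homogeneity of $G$ gives
\[
\det M(x,w)=z^{1+s-Q}\,G(z,x_0,u,u',w').
\]
Hence $M(E)$ contains a nonzero singular matrix if and only if the formula is satisfiable. Over $\F_q$, these matrices have size $n=(s+1)D=O(k)$. An algorithm running in time $2^{o(n)}$ would therefore solve 3SAT in time $2^{o(v+c)}$, contrary to ETH.
\end{proof}

\section{Proof of Theorem~\ref{thm:R}}\label{sec:R}

The real field has no finite extensions of large degree, so we use Clifford multiplication instead. Let
\[
J=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad X=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\Gamma_i=J^{\otimes(i-1)}\otimes X\otimes I_2^{\otimes(m-i)}\quad(i\in[m]).
\]
The $\Gamma_i$ are symmetric and traceless, square to the identity, and anticommute. So for nonzero $x\in\R^m$, the matrix $\Gamma(x)=\sum_ix_i\Gamma_i$ is diagonalizable with eigenvalues $\|x\|$ and $-\|x\|$, and both occur.

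\begin{lemma}\label{lem:clifford}
Let $P=\det(C_0+\sum_{i=1}^ky_iC_i)$ with $C_i\in\M(s,\R)$, and let $m=k+1$. For $x\in\R^m$, define
\[
M(x)=\Gamma(x)\oplus\Big(C_0\otimes\Gamma(x)+\sum_{i=1}^kx_i\,C_i\otimes I_{2^m}\Big).
\]
Then $M(\R^m)$ contains a nonzero singular matrix if and only if $P$ has a zero in the closed unit ball of $\R^k$.
\end{lemma}
\begin{proof}
For $x\neq0$ the first block is invertible, so $M$ is injective. After diagonalizing $\Gamma(x)$, the second block becomes a direct sum of copies of the two matrices $\pm\|x\|C_0+\sum_{i\leq k}x_iC_i$. So $M(x)$ is singular exactly when $P$ vanishes at one of the points $\pm(x_1,\dots,x_k)/\|x\|$. As $x$ ranges over the nonzero vectors of $\R^{k+1}$, these points range over the closed unit ball.
\end{proof}

Take a 3SAT formula with $v$ variables and $O(v^3)$ clauses, and let $k=\lceil\sqrt v\,\rceil$. Split the variables into $k$ blocks of at most $k$ variables. We encode an assignment to one block by one real number.

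Let $g_j=j/(k2^k)$ for $0\leq j<2^k$, and let $W(y)=\prod_j(y-g_j)$. For $r\in[k]$, let $b_r$ be the polynomial of degree less than $2^k$ whose value at $g_j$ is the $r$th bit of $j$. Associate the polynomial $1-b_r(y_i)$ with the $r$th variable of block $i$, and $b_r(y_i)$ with its negation. For a clause $C$, let $F_C$ be the product of the polynomials of its literals. Put
\[
P(y_1,\dots,y_k)=\sum_{i=1}^kW(y_i)^2+\sum_CF_C(y)^2 .
\]
The real zeros of $P$ are exactly the points $(g_{j_1},\dots,g_{j_k})$ that encode satisfying assignments. They all lie in the unit ball, since $0\leq g_j<1/k$.

By Lagrange interpolation, the coefficients of $W$ and the $b_r$ have bit length $2^{O(k)}$ and can be computed in time $2^{O(k)}$. Horner's rule then gives a formula for $P$ of size $2^{O(k)}$. By Fact~\ref{fact:valiant} and Lemma~\ref{lem:clifford}, we obtain in time $2^{O(k)}$ an instance of bit length $L=2^{O(k)}$, which is positive exactly when the formula is satisfiable. An algorithm running in time $L^{o(\log L)}$ would solve 3SAT in time $2^{o(k^2)}=2^{o(v)}$, contrary to ETH. \qed

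\section{Proof of Corollary~\ref{cor:app}}\label{sec:app}

\paragraph{(1) Camina groups.} Let $B_1,\dots,B_m$ be a basis of an instance $\cB\leq\M(n,\F_p)$ from the proof of Theorem~\ref{thm:Fq} (1). Put $C(v)=[B_1v,\dots,B_mv]$. The map $v\mapsto C(v)$ is injective, because $\cB$ contains an invertible matrix. The matrices
\[
g(u,v,z)=\begin{bmatrix}1&u^t&z^t\\0&I_n&C(v)\\0&0&I_m\end{bmatrix},\qquad u,v\in\F_p^n,\ z\in\F_p^m,
\]
form a $p$-group $G$ of class $2$. It is generated by those $g(u,v,z)$ for which $(u,v,z)$ is a standard basis vector. The commutator of $g(u,v,z)$ and $g(u',v',z')$ is
\[
g\big(0,\,0,\,(u^tB_iv'-u'^tB_iv)_{i\in[m]}\big).
\]
As the $B_i$ are linearly independent, $[G,G]=\{g(0,0,z):z\in\F_p^m\}$.

The conjugacy class of $g(u,v,z)$ is therefore a whole coset of $[G,G]$ exactly when the linear map $(u',v')\mapsto(u^tB_iv'-u'^tB_iv)_i$ is onto. This fails if and only if some nonzero $B\in\cB$ has $u^tB=0$ and $Bv=0$. Such a $B$ exists for some $(u,v)\neq(0,0)$ precisely when $\cB$ has a nonzero singular member. So $G$ is a Camina group if and only if $\cB$ is nonsingular.

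\paragraph{(2) Ellipticity.} The operator is elliptic exactly when the $B_i$ are linearly independent and span a nonsingular real space. The lower bound is Theorem~\ref{thm:R}, and the upper bound is the algorithm of \cite[Section 7.1]{BCGQS}.

\paragraph{(3) Affine spaces.} Over $\F_q$ the affine problem is in NP, so Theorem~\ref{thm:Fq} applies. Over $\Q$, it asks for a rational solution of $(B_0+\sum_ix_iB_i)y=0$ and $y^ty'=1$. Summing squares gives an instance of $\HT(\Q)$, so Theorem~\ref{thm:Q} applies. Over $\R$ the affine problem is NP-hard \cite{BFS99}. A polynomial-time reduction to the linear problem would then solve 3SAT in quasipolynomial time, contrary to ETH. \qed

\end{document}
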